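\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\extend}{\mathtt{extend}}
\newcommand{\try}{\mathtt{try}}
\newenvironment{algo}[2]{\begin{mdframed}\noindent\textbf{#1} (\emph{#2}).}{\end{mdframed}}

\begin{document}

\title{Ranking assignments in subquadratic time per assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a new algorithm for the $k$-best assignment problem, which asks for the $k$ lightest perfect matchings of a weighted bipartite graph with $n+n$ vertices and $m$ edges.
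The problem was introduced by Murty in~1968, and the bound~$\cO(kn^3)$ of Chegireddy and Hamacher dates from~1987.
In the worst case, the known methods spend as much time on every single matching as on an all-pairs shortest path computation.

We show that this can be avoided.
Our algorithm is always correct and runs in expected time $\tO(mn+k\min\{k,n^{3/2}\})$.
In particular, the $n^{3/2}$ best assignments of an $n\times n$ cost matrix are found in time~$\tO(n^3)$, and each further one costs amortized time~$\tO(n^{3/2})$, which is less than the time needed to read the matrix.

The algorithm shares with the approach of Merino and M\"utze to generation via optimization the aim of paying only for the branchings of a search tree.
We locate the branchings by solving a relaxed optimization problem, and we prove that every false branching is witnessed by a pair of true solutions.
\end{abstract}

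\maketitle

\section{Introduction}

An optimization algorithm returns one best solution, but in many situations one solution is not enough.
The model may omit some side constraints, or the weights may be uncertain, and one would like to inspect the runners-up as well.
This leads to \emph{ranking}, also called \emph{$k$-best enumeration}, where the task is to compute the $k$ solutions of smallest weight; see Eppstein's survey~\cite{Epp14}.

One of the oldest problems of this kind is the \emph{$k$-best assignment problem}.
Its input is an integer~$k$ and an edge-weighted bipartite graph~$G$ with $n$ vertices on each side and $m\geq n$ edges.
Its output is a sorted list of $k$ lightest perfect matchings of~$G$, or of all perfect matchings if there are fewer than~$k$.
It is a standard subroutine in multi-target tracking~\cite{MSC97}, and it is used to find matchings that satisfy additional constraints~\cite{Epp14}.

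Murty~\cite{Mur68} solved the problem in time~$\cO(kn^4)$, and Chegireddy and Hamacher~\cite{CH87} improved this to~$\cO(kn^3)$.
Later work made the algorithms faster in practice~\cite{MSC97,PNA08} and on sparse graphs~\cite{KSS22}, but the worst-case cost per matching remained that of one all-pairs shortest path (APSP) computation.
There is a good reason for paying such a price once, since finding the second best matching is as hard as finding a shortest cycle in a digraph (see Section~\ref{sec:encoding}).
To our knowledge, it has been open whether the price has to be paid $k$ times.

\subsection{Our contribution}

We answer this question in the negative.
The notation~$\tO$ hides factors that are polylogarithmic in~$n$, in the number of listed matchings, and, in Theorem~\ref{thm:rank} only, in the largest absolute value~$W$ of a weight.

\begin{theorem}
\label{thm:rank}
There is a Las Vegas algorithm that solves the $k$-best assignment problem with integer weights in expected time $\tO(mn+k\min\{k,n^{3/2}\})$.
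\end{theorem}

We derive Theorem~\ref{thm:rank} from the following result, in which the weight of the matchings is bounded instead of their number.
It holds for real weights if additions and comparisons have unit cost.

\begin{theorem}
\label{thm:threshold}
There is a Las Vegas algorithm that, given~$G$ and a number~$\tau$, lists all perfect matchings of weight at most~$\tau$ in expected time $\tO(mn+K\min\{K,n^{3/2}\})$, where $K$ is the number of these matchings.
\end{theorem}

\begin{table}[h]
\caption{Bounds for the $k$-best assignment problem.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
\textbf{Reference} & \textbf{Running time} & \textbf{For $m=n^2$} \\
\midrule
Murty~\cite{Mur68} & $\cO(kn^4)$ & $\cO(kn^4)$ \\
Chegireddy, Hamacher~\cite{CH87} & $\cO(kn^3)$ & $\cO(kn^3)$ \\
K\"onen, Schmidt, Spisla~\cite{KSS22} & $\cO(k(mn+n^2\log n))$ & $\cO(kn^3)$ \\
Theorem~\ref{thm:rank} & $\tO(mn+k\min\{k,n^{3/2}\})$ & $\tO(n^3+kn^{3/2})$ \\
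\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares our bound with the earlier ones, and we point out two consequences.
\begin{itemize}[leftmargin=3ex]
\item The $\sqrt{mn}$ best matchings are found in time~$\tO(mn)$, which is the classical bound for the two best matchings.
\item On dense graphs the amortized time per matching is $\tO(n^{3/2})$ for $k\geq n^{3/2}$, which is less than one run of Dijkstra's algorithm.
\end{itemize}
The recent APSP algorithm of Alman and Vassilevska Williams~\cite{AV26} lowers the cost per matching of the earlier methods to~$\cO(n^{3-\varepsilon})$, for polynomially bounded weights and a small constant~$\varepsilon>0$.
On dense graphs this is better than our bound if $k$ is below~$n^{\varepsilon}$.
However, no method that computes a distance matrix for every matching can get below~$kn^2$.

Our result also has two limitations.
The algorithm is randomized, and for large~$k$ its running time still exceeds the size~$kn$ of the output by a factor of about~$\sqrt{n}$.

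\subsection{From generation to ranking}
\label{sec:idea}

We are motivated by the work of Merino and M\"utze~\cite{MM24} on listing a set $X\subseteq\{0,1\}^n$ by means of linear optimization over~$X$.
They view the elements of~$X$ as the leaves of a tree of depth~$n$.
Backtracking tests each of the $n$ levels above a leaf, although the whole tree has fewer than~$|X|$ \emph{branchings}, i.e., nodes with two children.
Their key idea is to let the optimization algorithm locate the next branching directly, and then to enter the other branch at a nearby vertex of the polytope~$\operatorname{conv}(X)$.
In this way they list, among many other objects, all matchings of \emph{optimal} weight.

The cost~$\tO(mn)$ per matching in Table~\ref{tab:results} has the same origin as the cost of backtracking: it amounts to $n$ shortest path computations, one for each edge of the matching.
However, the theorems of~\cite{MM24} do not remove it.
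The matchings of weight at most~$\tau$ need not form a face of the matching polytope, and optimizing over them is a matching problem with an additional budget constraint.

\subsection{The basic algorithm}

We describe each matching by the disjoint cycles in which it differs from an optimal one, and we grow these cycles one after the other.
To locate the next branching we optimize over a relaxation, in which the current cycle may be closed by a shortest path even if this path runs into vertices that are already used.
After preprocessing, this takes polylogarithmic time.
The relaxation also reports false branchings.
Our main observation is that each of them yields a circulation that is the sum of two true solutions, and that only $\cO(\log K)$ branchings yield the same circulation.
This gives the bound~$\tO(mn+K^2)$.

For large~$K$ we split the polytope into faces with fewer than about~$n^{3/2}$ solutions each, and two difficulties arise.
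Firstly, one split creates up to~$n$ faces, and each needs its own distances.
Here we use that each new face is entered at a neighbor of the old optimum, which resembles the edge moves in~\cite{MM24}.
For a random ordering of the coordinates, the Hamming distances to these neighbors add up to only~$\tO(n)$, and so all faces can be preprocessed together in time~$\tO(n^3)$.
Secondly, a split may leave almost all solutions in one face.
In this case a sharper form of our counting argument shows that there is no need to split at all.

\subsection{Related work}

Lawler~\cite{Law72} and Hamacher and Queyranne~\cite{HQ85} developed general ranking schemes, and our splitting step is the partition of Murty and Lawler.
The algorithm of~\cite{CH87} also handles non-bipartite graphs, and that of~\cite{KSS22} handles integer flows.
Listing only the optimal perfect matchings is easier, as they are all the perfect matchings of a subgraph; see Fukuda and Matsui~\cite{FM92} and Uno~\cite{Uno97}.
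The framework of~\cite{MM24} was recently made faster by Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite{FHMMM26}.
For the related problem of ranking the cycles of a digraph, Agarwal and Ramachandran~\cite{AR16} spend time~$\tO(mn)$ per cycle.

Several of our tools are borrowed.
Describing a walk by its deviations from a shortest path tree is the basis of Eppstein's algorithm~\cite{Epp98}, and Kurz and Mutzel~\cite{KM16} applied it to simple paths, without a gain in the worst case.
We root each cycle at its smallest vertex as in Johnson's algorithm~\cite{Joh75}.
Counting objects by encoding them as pairs of matchings is in the spirit of Jerrum and Sinclair~\cite{JS89}.
The sources of the other standard techniques are named where we use them.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} translates the problem into the language of digraphs.
In Section~\ref{sec:structure} we prove two structural lemmas about digraphs with few solutions.
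In Section~\ref{sec:search} we present and analyze the basic algorithm, and in Section~\ref{sec:split} we show how to split a face.
The two main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]:=\{1,\ldots,n\}$, and we assume that $n\geq 2$.
Digraphs have no loops or parallel arcs, and paths and cycles are directed and simple.

\subsection{Packings and instances}

Let $D$ be a digraph on $n$ vertices with arc lengths~$\ell$ and without negative cycles, and let $\Delta\geq 0$.
We call $(D,\Delta)$ an \emph{instance}.
A \emph{packing} is a possibly empty union~$S$ of vertex-disjoint cycles, and $|S|$ denotes its number of vertices.
A packing or cycle is \emph{short} if its length is at most~$\Delta$.
Note that all cycles of a short packing are short.
We always write $\kappa\geq 1$ for the number of short packings.

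An \emph{ordering} identifies the vertices with~$[n]$.
Given an ordering, $D_r$ is the subgraph induced by $\{r,\ldots,n\}$, and $\min S$ is the smallest vertex of~$S$, where $\min\emptyset:=n+1$.
A \emph{root} is a vertex that is the smallest vertex of some short cycle.
Clearly, there are at most $\min\{n,\kappa\}$ roots.

An instance with an ordering is \emph{prepared} if all lengths are nonnegative, every arc lies on a short cycle, and the list of roots is known.
To prepare an instance, we delete the arcs that lie on no short cycle, we replace $\ell(u,v)$ by $\ell(u,v)+p(u)-p(v)$ for a suitable potential~$p$, and we compute the roots.
This changes neither the short packings nor their lengths.
Once $p$ is known, $2n$ runs of Dijkstra's algorithm suffice, namely one in~$D$ and one in~$D_r$ for each vertex~$r$.
A potential can be found in time~$\cO(n^3)$ by the Bellman--Ford algorithm.

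\subsection{Encoding of matchings by packings}
\label{sec:encoding}

Let $w$ be the weight function of~$G$, and fix~$\tau$.
A \emph{solution} is a perfect matching of weight at most~$\tau$.
A \emph{face} is a spanning subgraph~$F$ of~$G$ that contains a solution, together with a minimum weight perfect matching~$M$ of~$F$.
Let $a_1,\ldots,a_n$ be the vertices on the left side, and let $b_i$ be the partner of~$a_i$ in~$M$.
We form a digraph~$D$ with one vertex~$i$ for each~$a_i$, and with an arc $(i,j)$ of length $w(a_ib_j)-w(a_ib_i)$ for each edge $a_ib_j$ of~$F$ with $i\neq j$.

A packing~$S$ of~$D$ corresponds to the perfect matching with the edges $a_ib_j$ for the arcs $(i,j)$ of~$S$, and the edges $a_ib_i$ for the vertices~$i$ outside of~$S$.
This is a bijection between packings of~$D$ and perfect matchings of~$F$, and the matching has weight $w(M)+\ell(S)$.
Hence $D$ has no negative cycles, and for $\Delta:=\tau-w(M)$ the short packings correspond to the solutions in~$F$.
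We call $(D,\Delta)$ the \emph{instance of~$F$}.
Every digraph with nonnegative lengths arises in this way, and the second best matching then gives the length of its shortest cycle.

\subsection{Random orderings}

For an instance with an ordering we define
\[\mu:=\max\big(\{n\}\cup\{|S|\cdot\min S\mid S\text{ is a short packing}\}\big).\]
The next lemma is the usual hitting set argument (cf.~\cite{UY91}).
By conditioning on the first vertex, it applies also to uniformly random orderings.

\begin{lemma}
\label{lem:random}
If the first vertex is fixed and the others are ordered uniformly at random, then the expected value of~$\mu$ is $\cO(n\log(n\kappa))$.
\end{lemma}

\begin{proof}
Let $x:=2n+n\ln(n\kappa)$, and let $S$ be a short packing with $s\geq 1$ vertices.
If $s\cdot\min S>x$, then $S$ avoids the positions $1,\ldots,\lfloor x/s\rfloor$, and at least $x/s-2$ of them are filled at random.
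This has probability at most $(1-s/n)^{x/s-2}\leq \exp(-(x-2s)/n)\leq 1/(n\kappa)$.
Therefore $\mu>x$ has probability at most~$1/n$.
As $\mu\leq n^2$, the expected value is at most $x+n$.
\end{proof}

\section{Digraphs with few short packings}
\label{sec:structure}

In this section, we derive two restrictions that the number~$\kappa$ imposes on an instance~$(D,\Delta)$.

A \emph{circulation} is a multiset~$\Phi$ of arcs in which every vertex is entered as often as it is left.
This number is the \emph{load} of the vertex.
A circulation is a sum of cycles, so its length is nonnegative.
A vertex is a \emph{junction} of~$\Phi$ if it is entered by two different arcs of~$\Phi$, as opposed to two copies of one arc.

We need the theorem of Egorychev~\cite{Ego81} and Falikman~\cite{Fal81} that a doubly stochastic $t\times t$ matrix has permanent at least $t!/t^t\geq e^{-t}$.
It implies that a 3-regular bipartite multigraph with $t$ vertices on each side has at least $(3/e)^t$ perfect matchings.
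An exponential bound for this case was first proved by Voorhoeve~\cite{Voo79}.

\begin{lemma}
\label{lem:circ}
Let $\Phi$ be a circulation with $\ell(\Phi)\leq\Delta$ in which all loads are at most~$2$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item There are short packings $S_1,S_2$ with $\Phi=S_1+S_2$.
\item The number of junctions of~$\Phi$ is at most $11\ln\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\{2,3\}$ let $B_c$ be the bipartite multigraph with one edge $a_ib_j$ for each copy of an arc~$(i,j)$ in~$\Phi$, and with $c-\operatorname{load}(i)$ copies of~$a_ib_i$ for each vertex~$i$.
It is $c$-regular.

To prove~(i), we split~$B_2$ into two perfect matchings.
They correspond to packings with sum~$\Phi$.
Their lengths are nonnegative and add up to at most~$\Delta$, so both are short.

To prove~(ii), let $t$ be the number of junctions, and let $B$ be the simple graph underlying~$B_3$.
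It contains all edges~$a_ib_i$, so its perfect matchings correspond to the packings~$S$ that use only arcs of~$\Phi$.
Each such~$S$ is short, because $\Phi-S$ is a circulation and hence $\ell(S)\leq\ell(\Phi)$.
Thus $B$ has at most~$\kappa$ perfect matchings.

At a vertex of degree~$1$, $2$ or~$3$ in~$B$, the multiplicities of the edges in~$B_3$ are $(3)$, $(1,2)$ or $(1,1,1)$, respectively.
Moreover, $b_j$ has degree~$3$ if and only if $j$ is a junction.
Start at a vertex of degree~$3$ and follow an edge, continuing through vertices of degree~$2$ for as long as possible.
The multiplicities on this route are $1,2,1,2,\ldots$, so it ends at a vertex of degree~$3$ with an edge of multiplicity~$1$.
It therefore has an odd number of edges, and it ends on the opposite side.
Replacing every such route by a single edge gives a 3-regular bipartite multigraph~$B'$ on the vertices of degree~$3$, with $t$ vertices on each side.

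Each perfect matching of~$B'$ extends to one of~$B$.
On the selected routes we take the edges of multiplicity~$1$, and on the other routes those of multiplicity~$2$.
The components of~$B$ without a vertex of degree~$3$ are single edges or even cycles, and we match them arbitrarily.
This map is injective, so $(3/e)^t\leq\kappa$, and $t\leq 11\ln\kappa$ follows.
\end{proof}

The second lemma shows that prepared instances are sparse if $\kappa$ is small.
Its proof adapts a counting argument of Coppersmith and Elkin~\cite{CE06} for distance preservers.

\begin{lemma}
\label{lem:sparse}
At most $2n\sqrt{\kappa}$ arcs lie on short cycles.
\end{lemma}

\begin{proof}
We may assume that $\kappa\leq n^2$.
We break ties by adding tiny generic positive numbers to the lengths, so that shortest paths are unique and are also shortest for the original lengths.
For an arc $e=(u,v)$ on a short cycle, let $C_e$ consist of~$e$ and the shortest path from~$v$ to~$u$.
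This cycle is short for the original lengths.
Grouping the arcs~$e$ by~$C_e$, we obtain at most~$\kappa$ classes, of sizes $m_1,m_2,\ldots$.

Let $e$ and~$f$ be distinct arcs with $C_e=C_f$, and let $u$ and~$x$ be their tails.
The part of the cycle from~$x$ to~$u$ is contained in $C_e-e$, so it is the shortest path from~$x$ to~$u$, and its first arc is~$f$.
Hence the pair $(x,u)$ determines~$f$, then~$C_f$, and then~$e$.
It follows that $\sum_i(m_i-1)^2\leq\sum_i m_i(m_i-1)\leq n^2$.
The Cauchy--Schwarz inequality now gives $\sum_i m_i\leq\kappa+n\sqrt{\kappa}\leq 2n\sqrt{\kappa}$.
\end{proof}

\section{Locating branchings by relaxed optimization}
\label{sec:search}

In this section, we show how to list the short packings of a prepared instance.

\subsection{Trials}

For each root~$r$ we fix a tree~$T_r$ of shortest paths to~$r$ in~$D_r$, spanning all vertices that can reach~$r$ in~$D_r$.
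We write $\pi_r(v)$ for the path from~$v$ to~$r$ in~$T_r$.
An arc $(u,v)$ with both ends in~$T_r$ that is not a tree arc is an \emph{$r$-sidetrack}, and its \emph{cost} is
\[\delta_r(u,v):=\ell(u,v)+\ell(\pi_r(v))-\ell(\pi_r(u))\geq 0.\]
Note that no tree arc leaves~$r$.

Consider a packing~$S$, a root $r<\min S$, a path~$R$ in~$D_r$ that starts at~$r$ and has no vertex in~$S$, and an $r$-sidetrack $e=(u,v)$ that leaves the last vertex~$u$ of~$R$.
The path~$R$ may consist of~$r$ alone, and $v$ may lie in~$S$ or~$R$.
Then
\begin{equation}
\label{eq:phi}
\Phi=\Phi(S,R,e):=S+R+e+\pi_r(v)
\end{equation}
is a circulation.
We call $(S,R,e)$ a \emph{trial} if $\ell(\Phi)\leq\Delta$.
The trial is \emph{successful} if $\Phi$ is a packing, i.e., if $r$ is the only vertex of~$\pi_r(v)$ in~$S$ or~$R$.
The unsuccessful trials are the false branchings mentioned in the introduction.

\begin{algo}{Algorithm~S}{Short packings by sidetracks}
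Given a prepared instance, this algorithm visits all short packings.
It consists of the call $\extend(\emptyset)$.

\smallskip\noindent
Function $\extend(S)$:
\begin{enumerate}[label={\bfseries S\arabic*.},leftmargin=9mm,noitemsep,topsep=2pt]
\item{} [Visit] Visit~$S$.
\item{} [Open a cycle] For each root $r<\min S$ and each $r$-sidetrack~$e$ that leaves~$r$ and satisfies $\ell(S)+\delta_r(e)\leq\Delta$, call $\try(S,(r),e)$.
\end{enumerate}
Function $\try(S,R,e)$, with $r$, $v$ and~$\Phi$ as in~\eqref{eq:phi}:
\begin{enumerate}[label={\bfseries S\arabic*.},leftmargin=9mm,noitemsep,topsep=2pt,start=3]
\item{} [Follow the tree] Find the first vertex~$y$ of~$\pi_r(v)$ that lies in~$S$ or~$R$.
Let $Q$ be the possibly empty part of~$\pi_r(v)$ before~$y$.
\item{} [Close the cycle] If $y=r$, call $\extend(\Phi)$.
\item{} [Branch] For each $r$-sidetrack~$f$ that leaves a vertex~$x$ of~$Q$ and satisfies $\ell(\Phi)+\delta_r(f)\leq\Delta$, call $\try(S,R',f)$, where $R'$ consists of~$R$, $e$, and the part of~$Q$ up to~$x$.
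\end{enumerate}
\end{algo}

\begin{lemma}
\label{lem:correct}
Algorithm~S calls $\extend$ exactly once for each short packing and $\try$ exactly once for each trial, and it makes no other calls.
\end{lemma}

\begin{proof}
The circulations of the triples formed in steps~S2 and~S5 have length $\ell(S)+\delta_r(e)$ and $\ell(\Phi)+\delta_r(f)$, respectively.
Hence all arguments are trials or short packings.
Conversely, each of these objects except~$\emptyset$ is produced by exactly one predecessor, as follows.

Let $S'$ be a nonempty short packing.
Then $r:=\min S'$ is a root.
Let $C$ be the cycle of~$S'$ through~$r$, read from~$r$.
Its first arc is an $r$-sidetrack; let $e$ be its last one, and let $R$ be the part of~$C$ before~$e$.
Then $(S'-C,R,e)$ is the only trial with circulation~$S'$, and it produces~$S'$ in step~S4.

A trial $(S,(r),e)$ is produced only by~$S$ in step~S2, and $S$ is short as $\delta_r(e)\geq 0$.

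For any other trial $(S,R',f)$, let $e$ be the last $r$-sidetrack on~$R'$, and let $R$ be the part of~$R'$ before~$e$.
Then $(S,R,e)$ is a trial as $\delta_r(f)\geq 0$.
After~$e$, the path~$R'$ follows~$T_r$ and avoids~$S$ and~$R$.
So this trial, and no other, produces $(S,R',f)$ in step~S5.

Assign to a trial the number of arcs in $S+R+e$, and to a packing its number of arcs plus~$1/2$.
Passing to the predecessor decreases this number, so the lemma follows by induction.
\end{proof}

\subsection{The number of trials}

The following lemma is the heart of our analysis.
We write $\nu\leq\kappa$ for the number of short packings that avoid the vertex~$1$.

\begin{lemma}
\label{lem:trials}
There are at most $\kappa\nu(1+22\ln\kappa)$ trials.
\end{lemma}

\begin{proof}
Consider a trial $(S,R,e)$ and its circulation~$\Phi$.
Every vertex is left by at most one arc of $S+R+e$ and by at most one arc of~$\pi_r(v)$, so all loads are at most~$2$.
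Moreover, $r$ has load~$1$, and all smaller vertices have load~$0$.
In particular, the vertex~$1$ has load at most~$1$.
By Lemma~\ref{lem:circ}~(i), $\Phi$ is thus the sum of two short packings, one of which avoids the vertex~$1$.
Hence at most $\kappa\nu$ different circulations occur.

It remains to count the trials with a given circulation~$\Phi$.
The root~$r$ is the smallest vertex of~$\Phi$.
If we also know $e=(u,v)$, then we know $S+R=\Phi-e-\pi_r(v)$, and we recover~$R$ by following these arcs from~$r$.
So it suffices to count the possible arcs~$e$.

Follow~$e$ and then~$\pi_r(v)$, and let $g$ be the first arc on this walk whose head is~$r$ or a junction of~$\Phi$.
We can recover~$e$ from~$g$ by walking backwards: as long as the current arc belongs to~$T_r$, we replace it by the arc of~$\Phi$ that enters its tail.
This arc is unique by the choice of~$g$, and the process stops precisely at~$e$.
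One arc of~$\Phi$ enters~$r$, and two enter each junction.
By Lemma~\ref{lem:circ}~(ii), there are at most $1+22\ln\kappa$ choices for~$g$.
\end{proof}

\begin{remark}
Up to the logarithm, the bound is tight.
Consider a star whose edges are replaced by pairs of opposite arcs of length~$0$, so that $\kappa=n$.
If the center comes last in the ordering, then there are $\Theta(n^2)$ trials.
If it comes first, then $\nu=1$ and there are $n-1$ trials.
\end{remark}

\subsection{Implementation}

We next show that a trial can be handled without walking along its paths.

\begin{lemma}
\label{lem:time}
On a prepared instance with $q$ roots and $m'$ arcs, Algorithm~S needs time $\cO(q(m'+n)\log n)$ for initialization, time $\cO(\log^2 n)$ per trial, and time $\cO(\mu\log n)$ per visited packing.
\end{lemma}

\begin{proof}
For each root~$r$ we compute~$T_r$ by Dijkstra's algorithm, and we sort the $r$-sidetracks at each vertex by cost.
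Using a heavy path decomposition~\cite{ST83}, we arrange the vertices of~$T_r$ in an array such that each directed tree path is a concatenation of $\cO(\log n)$ intervals of the array, which can be found in time~$\cO(\log n)$.
We build a range minimum tree on this array, where the key of a vertex is the least cost of an $r$-sidetrack leaving it.
This completes the initialization.

For each pair~$(S,r)$ considered in step~S2 we create a balanced search tree of disjoint intervals of the array of~$T_r$, which represents the vertices of~$T_r$ in~$S$ and in the current path~$R$.
Initially it holds~$r$ and the vertices of~$S$ as singletons.
For all $r<\min S$ together this takes time $\cO((|S|+1)\min S\cdot\log n)=\cO(\mu\log n)$, which also covers writing down~$S$.

In step~S3 we find~$y$ by one search for each interval of~$\pi_r(v)$.
In step~S5 we run through the $\cO(\log n)$ intervals of~$Q$.
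The range minimum tree and the sorted lists produce the sidetracks of cost at most $\Delta-\ell(\Phi)$ one at a time, in time $\cO(\log n)$ per interval and per sidetrack.
Before each recursive call we insert the $\cO(\log n)$ intervals of the part of~$Q$ up to~$x$, and afterwards we remove them.
We charge this to the new trial.
\end{proof}

From now on we let
\[L:=\lceil n^{3/2}\rceil,\]
and we call an instance, or its face, \emph{small} if $\kappa<L$, and \emph{large} otherwise.
The \emph{capped search} runs Algorithm~S, but stops as soon as it has visited $L$ packings or started more than $L^2(1+22\ln L)$ trials.

\begin{corollary}
\label{cor:capped}
Consider an instance that has been prepared for a uniformly random ordering and has $m'$ arcs.
If it is small, then the capped search lists all short packings, in expected time $\tO(\min\{n(m'+n),\kappa L\}+\kappa n+\kappa^2)$.
If it is large, then the search is stopped, after expected time~$\tO(n^3)$.
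\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:correct} and~\ref{lem:trials}, the search is stopped if and only if $\kappa\geq L$.
We have $q\leq\min\{n,\kappa\}\leq\sqrt{n\kappa}$, and $m'+n\leq 3n\sqrt{\kappa}$ by Lemma~\ref{lem:sparse}.
Consequently, $q(m'+n)\leq\min\{n(m'+n),3\kappa L\}$.
Both time bounds now follow from Lemmas~\ref{lem:random}, \ref{lem:trials} and~\ref{lem:time}.
\end{proof}

\section{Splitting a face at all of its branchings}
\label{sec:split}

By Corollary~\ref{cor:capped}, a small face costs time~$\tO(L)$ per solution once it is prepared.
In this section, we show how to split a face into at most~$n$ faces and to prepare all of them in roughly the time needed for one dense instance.

\subsection{Branchings and children}

Let $F$ be a face with optimal matching~$M$ and instance~$(D,\Delta)$, and fix an ordering.
For $z\in[n]$ let $F^z$ be obtained from~$F$ by deleting the edge~$a_zb_z$, and by deleting for each $i<z$ all edges at~$a_i$ or~$b_i$ except~$a_ib_i$.
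The perfect matchings of~$F^z$ correspond to the packings~$S$ with $\min S=z$.
Thus every solution in~$F$ other than~$M$ lies in exactly one~$F^z$, and $F^z$ contains a solution if and only if $z$ is a root.
In the terminology of~\cite{MM24}, the roots are the branchings of~$M$.

For a root~$z$ let $A_z$ be a shortest cycle through~$z$ in~$D_z$.
As there are no negative cycles, $A_z$ is a shortest packing with smallest vertex~$z$, so the corresponding matching~$M^z$ is optimal in~$F^z$.
We call the face $(F^z,M^z)$ a \emph{child} of~$F$, and we write $D^z$ for its digraph.

The matchings~$M$ and~$M^z$ differ in one alternating cycle, so they are neighbors on the matching polytope.
Let $V_z$ be the vertex set of~$A_z$, with $V_z:=\emptyset$ if $z$ is not a root.
The definition of~$\mu$ gives $|V_z|\leq\mu/z$, and hence
\begin{equation}
\label{eq:sum}
n+\sum\nolimits_{z\in[n]}|V_z|=\cO(\mu\log n).
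\end{equation}
The vertices $1,\ldots,z-1$ are isolated in~$D^z$.
Furthermore, for each~$i$ in
\[U_z:=\{z+1,\ldots,n\}\setminus V_z,\]
the vertex~$a_i$ has the same partner in~$M$ and in~$M^z$.
Therefore $U_z$ induces the same subgraph in~$D$ and in~$D^z$, with the same lengths.

\subsection{Distance tables}

Let $H$ be a digraph without negative cycles on a vertex set $U\subseteq[n]$.
We write $d_r(u,v)$ for the distance from~$u$ to~$v$ in the subgraph induced by $U\cap\{r,\ldots,n\}$, with the value~$\infty$ if $u$ or~$v$ is not in this set.
The \emph{table} of~$H$ consists of the $\cO(n^2)$ numbers $d_1(u,v)$, $d_r(v,r)$ and $d_r(r,v)$ for $u,v,r\in[n]$.
Missing arcs have length~$\infty$.

Given its table, an instance can be prepared in time~$\cO(n^2)$.
Indeed, an arc $(u,v)$ lies on a short cycle if and only if $\ell(u,v)+d_1(v,u)\leq\Delta$, a vertex~$r$ is a root if and only if $\ell(r,v)+d_r(v,r)\leq\Delta$ for some $v>r$, and $p(v):=\min_u d_1(u,v)$ is a suitable potential.

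\begin{lemma}
\label{lem:insert}
Suppose that a vertex $x\in[n]\setminus U$ and arcs incident with it are added to~$H$, without creating a negative cycle.
Then the table can be updated in time~$\cO(n^2)$.
\end{lemma}

\begin{proof}
Let $\alpha_r(v)$ be the least length of a path from~$v$ to~$x$ all of whose vertices other than~$x$ lie in $U\cap\{r,\ldots,n\}$.
Thus $\alpha_r(x)=0$, and $\alpha_r(v)=\infty$ for all $v\in U$ with $v<r$.
We compute these numbers for $r=n,n-1,\ldots,1$.
If $r\notin U$, then $\alpha_r=\alpha_{r+1}$.
Otherwise we have
\[\alpha_r(r)=\min_{u\in U}\big(d_r(r,u)+\ell(u,x)\big)
\quad\text{and}\quad
\alpha_r(v)=\min\{\alpha_{r+1}(v),\,d_r(v,r)+\alpha_r(r)\}\]
for $v\in U$ with $v>r$.
The first equation comes from the choice of the last arc, and the second from whether or not the path uses~$r$.
Both refer only to entries of the old table, so each~$r$ takes time~$\cO(n)$.
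Symmetrically, we compute the lengths~$\beta_r(v)$ for paths from~$x$ to~$v$.

For $r>x$ the distances~$d_r$ do not change.
For $r\leq x$, a shortest path either avoids~$x$ or passes through it once, so the new value of~$d_r(u,v)$ is $\min\{d_r(u,v),\alpha_r(u)+\beta_r(v)\}$.
This takes constant time per entry.
\end{proof}

We combine Lemma~\ref{lem:insert} with the standard divide-and-conquer method for turning insertions into offline updates (see, e.g.,~\cite{CDWX24}).

\begin{lemma}
\label{lem:batch}
Suppose that we are given a face~$F$ and two orderings, and let $\mu$ refer to~$F$ and the first ordering.
In time $\cO(n^2\mu\log^2 n)$ we can compute all children of~$F$ for the first ordering, and prepare their instances for the second ordering.
\end{lemma}

\begin{proof}
We name the vertices by the first ordering, whereas all tables refer to the second one.
The cycles~$A_z$ and the digraphs~$D^z$ can be computed in total time~$\cO(n^3)$, which is within the bound as $\mu\geq n$.

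For an interval $I\subseteq[n]$ let $U_I:=\bigcap_{z\in I}U_z$.
We halve~$[n]$ recursively, and for each interval~$I$ that occurs we compute the table of the subgraph of~$D$ induced by~$U_I$.
At the start we have $U_{[n]}=\emptyset$.
If $J$ is a half of~$I$, then
\[U_I\subseteq U_J\quad\text{and}\quad U_J\setminus U_I\subseteq I\cup\bigcup\nolimits_{z\in I}V_z.\]
We obtain the table for~$J$ by copying the one for~$I$ and inserting the missing vertices.
By~\eqref{eq:sum}, each of the $\cO(\log n)$ levels of the recursion needs $\cO(\mu\log n)$ insertions.

When we reach an interval~$\{z\}$ for a root~$z$, we have the table of the subgraph induced by~$U_z$, which is also an induced subgraph of~$D^z$.
We insert the vertices of~$V_z$ with their arcs in~$D^z$.
This gives the table of~$D^z$ up to isolated vertices, and we use it to prepare the child.
Every digraph in this process is an induced subgraph of~$D$ or of some~$D^z$, so there are no negative cycles, and each insertion takes time~$\cO(n^2)$ by Lemma~\ref{lem:insert}.
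\end{proof}

\section{The ranking algorithm}
\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:threshold}}

We now have all ingredients for handling large faces.

\begin{algo}{Algorithm~R}{Recursive splitting}
Given a large face~$F$ with optimal matching~$M$, this algorithm outputs all solutions in~$F$.
\begin{enumerate}[label={\bfseries R\arabic*.},leftmargin=9mm,noitemsep,topsep=2pt]
\item{} [Split] Draw two independent uniformly random orderings.
Compute the children of~$F$ for the first one, and prepare them for the second one.
\item{} [Test] Run the capped search on each child, and store the solutions of the small children.
\item{} [Dominant child] Suppose that exactly one child~$F^z$ is large, and that the small children have fewer than~$L$ solutions in total.
Then prepare~$F$ for an ordering that starts with~$z$ and is otherwise uniformly random, run Algorithm~S on it without a cap, output all solutions found, and return.
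\item{} [Recurse] Otherwise output~$M$ and the solutions of the small children, and call Algorithm~R on each large child.
\end{enumerate}
\end{algo}

\begin{lemma}
\label{lem:R}
On a large face with $K$ solutions, Algorithm~R outputs each solution exactly once, in expected time~$\tO(KL)$.
\end{lemma}

\begin{proof}
The children partition the solutions other than~$M$, so correctness follows by induction from Lemma~\ref{lem:correct} and Corollary~\ref{cor:capped}.

We claim that there are at most $3K/L$ calls, whatever the random choices are.
The leaves of the recursion tree are large faces with disjoint sets of solutions, so there are at most~$K/L$ of them.
The number of calls that make two or more recursive calls is smaller than the number of leaves.
A call that makes exactly one recursive call has one large child but does not meet the condition in step~R3, so it outputs at least~$L$ solutions itself.
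There are at most~$K/L$ such calls, which proves the claim.

Now consider one call that has $c$ large children and outputs $s$ solutions itself.
Its random choices are independent of its face, and all instances involved have at most~$K$ short packings.
Step~R1 takes expected time~$\tO(n^3)$ by Lemmas~\ref{lem:random} and~\ref{lem:batch}.
We condition on the first ordering, which fixes the children, $c$ and~$s$.
The small children have at most~$s$ solutions in total, so by Corollary~\ref{cor:capped} step~R2 takes expected time $\tO(sL+cn^3)$.

If step~R3 is carried out, then the instance of~$F$ has $\kappa=s$.
A short packing that avoids~$z$ is empty or belongs to a child other than~$F^z$.
As $z$ comes first in the new ordering, we obtain $\nu\leq L$.
By Lemmas~\ref{lem:random}, \ref{lem:trials} and~\ref{lem:time}, the step takes expected time $\tO(n^3+sL)$.
Converting a packing into a matching of~$G$ takes time~$\cO(n)$.

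Over all calls, the numbers~$s$ add up to~$K$.
The numbers~$c$ add up to at most twice the number of calls, as each large child either receives a call or is the only large child of its parent.
The total expected time is therefore $\tO(n^3K/L+KL)=\tO(KL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
In time $\cO(n(m+n\log n))$ we compute a minimum weight perfect matching~$M$ of~$G$ and an optimal dual solution~\cite{FT87}.
If there is no perfect matching, or if $w(M)>\tau$, then we are done.
Otherwise $G$ is a face, and the dual solution provides a potential for its instance.
We prepare the instance for a uniformly random ordering in time~$\tO(mn)$, and we run the capped search.

If $K<L$, then by Corollary~\ref{cor:capped} this lists all solutions in expected time $\tO(mn+Kn+K^2)$.
This is $\tO(mn+K^2)$, as $Kn\leq K^2+n^2$ and $n\leq m$.
If $K\geq L$, then the search is stopped after expected time $\tO(n^3)$, where $n^3\leq KL$.
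We then call Algorithm~R and apply Lemma~\ref{lem:R}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

It remains to find a suitable threshold~$\tau$.
As many matchings may have the same weight, we first break ties, using a variant of the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV87}.
Let $N:=4m(k+1)^2$, draw $\rho(e)\in\{0,\ldots,N-1\}$ uniformly and independently for each edge~$e$, and define $w':=nNw+\rho$.
Each perfect matching has $\rho$-weight less than~$nN$, so a ranking by~$w'$ is also a ranking by~$w$.

\begin{lemma}
\label{lem:isolate}
With probability at least~$3/4$, the first $k+1$ perfect matchings in a ranking by~$w'$ (or all of them, if there are fewer) have distinct weights.
\end{lemma}

\begin{proof}
Fix an edge~$e$ and the values of~$\rho$ on all other edges.
The perfect matchings that contain~$e$ have weights $x_1+\rho(e)\leq x_2+\rho(e)\leq\cdots$, and the others have weights $y_1\leq y_2\leq\cdots$, where the $x_i$ and~$y_j$ do not depend on~$\rho(e)$.
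Call $e$ \emph{bad} if $\rho(e)=y_j-x_i$ for some $i,j\leq k+1$.
This has probability at most $(k+1)^2/N=1/(4m)$.
If two of the first $k+1$ matchings have the same weight, then any edge in which they differ is bad.
A union bound over the edges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We work with the weights~$w'$.
All perfect matchings have integer weights in $[-Z,Z]$ for $Z:=n^2N(W+1)$.
Let $h:=\lceil\log_2(2Z+2)\rceil+1$, and let $T$ be the bound from Theorem~\ref{thm:threshold} on the expected time for inputs with $K\leq k$.
To \emph{test} a threshold~$\tau$, we run the algorithm of Theorem~\ref{thm:threshold} up to $\lceil\log_2(4h)\rceil$ times, each time for at most $2T$ steps.
The test \emph{finishes} if one of the runs does, and then we know all solutions for~$\tau$.
By Markov's inequality, a test of a threshold with at most~$k$ solutions fails to finish with probability at most~$1/(4h)$.

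We first test $\tau=Z$.
If this test finishes, then we know all perfect matchings, and we sort them and return the answer.
Otherwise we perform a binary search over the integers in $[-Z,Z]$.
If a test finishes with fewer than~$k$ solutions, we continue with larger thresholds, and if it does not finish, we continue with smaller ones.
If it finishes with at least~$k$ solutions, we sort them and return the first~$k$.
Any answer returned in this way is correct.
There are at most~$h$ tests, so the time is~$\tO(T)$.

With probability at least~$1/2$, the conclusion of Lemma~\ref{lem:isolate} holds and all tests of thresholds with at most~$k$ solutions finish.
We claim that an answer is then returned.
This is clear if $G$ has at most~$k$ perfect matchings.
Otherwise let $\tau^*$ be the weight of the $k$th best one, so that there are exactly~$k$ solutions for~$\tau^*$.
A test below~$\tau^*$ sends the search upwards, a test above~$\tau^*$ returns an answer or sends the search downwards, and a test of~$\tau^*$ returns an answer.
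This proves the claim.
If no answer is returned, we start again with new random choices, and the expected number of attempts is at most~$2$.
\end{proof}

\begin{remark}
The number~$k$ need not be known in advance.
We can apply Theorem~\ref{thm:rank} for $k=1,2,4,\ldots$, and in each round output the matchings that have not been output before.
This lists all perfect matchings in order of weight, and for every~$k$ the first~$k$ of them appear within the expected time stated in the theorem.
\end{remark}

\section{Open questions}
\label{sec:open}

Our results leave the following problems.

\begin{itemize}[leftmargin=3ex]
\item Can the $k$ best assignments be found in time $\tO(mn+kn)$?
The exponent~$3/2$ balances the quadratic number of trials against the cubic cost of a split, and it also appears in the initialization of Algorithm~S on small faces.
\item Is there a deterministic algorithm with the same running time?
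In Theorem~\ref{thm:threshold}, randomness is used only to find orderings for which $\mu$ is small.
\item Does the method extend to perfect matchings in general graphs, to integer flows, or to common bases of two matroids?
For general graphs the first obstacle is Lemma~\ref{lem:circ}~(i), as a 2-regular graph with an odd cycle does not split into two perfect matchings.
\end{itemize}

\end{document}
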